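\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\CA}{\mathcal A}
\newcommand{\CV}{\mathcal V}
\newcommand{\CF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fa}{\mathrm{fast}}
\newcommand{\ii}{\mathrm i}

\title[Limit laws for competing random walks]
{Limit laws for painting a transitive graph with competing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

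\begin{abstract}
Two independent stationary lazy random walks paint each vertex of a finite graph
with the color of the walk that reaches it first. Miller studied the variance of
the number $|\CA_1|$ of vertices of the first color on a class of transient,
vertex transitive graphs. He conjectured that $|\CA_1|$ is asymptotically normal
on this class, and asked what happens on $\Z_n^2$. We determine $\var(|\CA_1|)$
up to absolute constants on every finite connected vertex transitive graph.
Whenever $|\CA_1|$ obeys the law of large numbers, we obtain the exact
asymptotics of the variance and the limit law, both in terms of the Laplacian
eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. The limit is normal if and only
if $\lambda_1^{-2}=o(\sum_k\lambda_k^{-2})$. Thus the conjecture is true for
$\Z_n^d$ with $d\ge4$, the hypercube and random transpositions, and false for
$\Z_n^3$. On $\Z_n^2$ the variance has order $n^4/(\log n)^2$. For $d=2,3$ the
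limiting characteristic function is an explicit product of Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2$ be independent random walks on a finite connected vertex transitive
graph, started from uniformly chosen vertices. Write $V$ for the vertex set and
$N=|V|$. Every vertex receives the color of the walk that reaches it first, with
ties decided by independent fair coins, and $\CA_i$ denotes the final set of
vertices of color $i$. Clearly $\E|\CA_1|=N/2$. Our aim is to find the variance of
$|\CA_1|$ and the asymptotic law of
\[
W=\frac{|\CA_1|-N/2}{\sqrt{\var(|\CA_1|)}}.
\]

The model was introduced on the cycle by Gomes Jr.\ et al.\ \cite{G96} and
considered on tori by Dicker \cite{D06}. The closest earlier work is that of
Miller \cite{M13}. Answering a conjecture of Pemantle and Peres, he found that the
variance on $\Z_n^d$ grows like $n^4$, $n^4\log n$ and $n^d$ for $d=3$, $d=4$ and
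$d\ge5$. He deduced this from a theorem on vertex transitive graphs under three
hypotheses: a bound on the mixing time, a bound on the square sum of the Green's
function, and uniform local transience \cite[Assumption 1.2]{M13}. On the basis of
simulations he conjectured that $W$ has a normal limit under these hypotheses, and
he left open the variance on $\Z_n^2$ \cite[Section 6, (1) and (4)]{M13}.

Since then, Dey and Kim \cite{DK21} have computed the variance of the number of
unvisited sites of $\Z_n^d$, $d\ge3$. Chatterjee, Nabahi and Terlov \cite{CNT26}
have estimated the interface between the colors on the cycle. Baccara \cite{B26}
has proved limit theorems for competing walks on the infinite lattice at a
deterministic time, in the spirit of Le Gall's theorem on the planar range
\cite{LG86}. We know of no earlier answer to either of Miller's two questions.

As in \cite{M13}, the walks are lazy: at each step they stay put with probability
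$\frac12$. Let $G(y)$ be the expected number of visits to $y$ by lazy random walk
on $\Z^d$, $d\ge3$, started at $0$. Put
\[
z_d=\sum_{k\in\Z^d\setminus\{0\}}|k|^{-4}\quad(d=2,3),\qquad
I_0(2x)=\sum_{j\ge0}\frac{x^{2j}}{(j!)^2},
\]
so that $I_0$ is the modified Bessel function. For tori our result is the
following.

\begin{theorem}\label{thm:tori}
On $\Z_n^d$, $d\ge2$, we have as $n\to\infty$
\[
4\var(|\CA_1|)\sim
\begin{cases}
\dfrac{z_2}{4\pi^2}\,\dfrac{n^4}{(\log n)^2},& d=2,\\[9pt]
\dfrac{9z_3}{\pi^4G(0)^2}\,n^4,& d=3,\\[9pt]
\dfrac{32}{\pi^2G(0)^2}\,n^4\log n,& d=4,\\[9pt]
\Bigl(\dfrac{\sum_yG(y)^2}{G(0)^2}-\dfrac1{2G(0)}\Bigr)n^d,& d\ge5.
\end{cases}
\]
If $d\ge4$, then $W$ converges in law to a standard normal variable. If $d=2,3$,
then $W$ converges to the non-normal law with characteristic function
\[
\theta\longmapsto\prod_{k\in\Z^d\setminus\{0\}}
I_0\Bigl(\frac{2\theta}{\sqrt{z_d}\,|k|^2}\Bigr)^{-1/2}.
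\]
\end{theorem}

Since $\Z_n^3$ satisfies Miller's hypotheses, this disproves his conjecture. The
fourth cumulant of the limit is $3z_d^{-2}\sum_{k\neq0}|k|^{-8}$. For $d=3$ this
is about $0.08$, so the deviation from normality is hard to see in simulations.

The term $-1/(2G(0))$ for $d\ge5$ is absent from \cite{M13} and corrects the
constant given there. It comes from the event that, for two distinct unpainted
sites $x,y$, one walk reaches $x$ at the same step as the other reaches $y$. This
event has probability of order $1/N$ for each pair, and it is omitted from the
expansion of the variance in \cite[Section 5]{M13}. The complete graph gives an
elementary check; see the remark after \eqref{eq:exact}. The term disappears in
continuous time.

Theorem \ref{thm:tori} follows from results that need no geometric hypothesis. By
a \emph{transitive chain} we mean an irreducible symmetric stochastic matrix $P$
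on a set $V$ of size $N\ge2$, with nonnegative eigenvalues, which is invariant
under a transitive group of permutations of $V$. Lazy random walk on any finite
connected vertex transitive graph is an example. Let
$0<\lambda_1\le\dots\le\lambda_{N-1}\le1$ be the nonzero eigenvalues of $I-P$, and
set
\[
H=\sum_k\frac1{\lambda_k},\qquad Q=\sum_k\frac1{\lambda_k^2},\qquad
\eps=\frac{\sqrt Q}H,\qquad \CV=\frac{N^2}{H^2}\Bigl(Q-\frac H2\Bigr).
\]
The number $H$ is the mean hitting time of a vertex from stationarity. Since
\begin{equation}\label{eq:trel}
\eps^2\le\frac1{\lambda_1H}\le\eps,
\end{equation}
the condition $\eps\to0$ says that the relaxation time is of smaller order than
the hitting time. It follows from the first of Miller's hypotheses alone, and it
also holds for $\Z_n^2$.

\begin{theorem}\label{thm:var}
There are absolute constants $c,C>0$ such that for every transitive chain
\[
\bigl|4\var(|\CA_1|)-\CV\bigr|\le C\eps\CV
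\qquad\text{and}\qquad \var(|\CA_1|)\ge c\CV.
\]
\end{theorem}

To describe the limit law, let $b,b'$ be independent standard Brownian motions and
put
\[
\xi=\int_0^\infty e^{-s/2}b(s)\,db'(s),\qquad
a_k=\Bigl(\frac{\lambda_k^{-2}-\frac12\lambda_k^{-1}}{Q-H/2}\Bigr)^{1/2}.
\]
Then $\E e^{\ii\theta\xi}=I_0(2\theta)^{-1/2}$ by Lemma \ref{lem:xi}. Also
$a_1\ge a_2\ge\cdots$ and $\sum_ka_k^2=1$. The next theorem says that $W$ is close
in law to $\sum_ka_k\xi_k$, where the $\xi_k$ are independent copies of $\xi$.

\begin{theorem}\label{thm:law}
For every sequence of transitive chains with $\eps\to0$ and every $\theta\in\R$,
\begin{equation}\label{eq:law}
\E e^{\ii\theta W}-\prod_{k=1}^{N-1}I_0(2\theta a_k)^{-1/2}\longrightarrow0.
\end{equation}
\end{theorem}

The hypothesis cannot be weakened, and we obtain a complete criterion for
normality.

\begin{corollary}\label{cor:clt}
Consider an arbitrary sequence of transitive chains.
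\begin{enumerate}
\item The following are equivalent: $\eps\to0$; $|\CA_1|/N\to\frac12$ in
probability; \eqref{eq:law} holds for all $\theta$.
\item $W$ converges in law to a standard normal variable if and only if
$\lambda_1^2Q\to\infty$.
\end{enumerate}
In particular, $W$ is asymptotically normal on the hypercube and on the Cayley
graph of $S_n$ generated by transpositions. On the hypercube,
$\var(|\CA_1|)\sim\frac3{16}N$.
\end{corollary}

These statements are uniform over chains. Applying them to $I-h(I-P)$ and letting
$h\downarrow0$ gives the same results for continuous time walks, with $\CV$
replaced by $N^2Q/H^2$ and $a_k$ by $1/(\lambda_k\sqrt Q)$.

Let us explain informally where $\xi$ comes from. At time $sH$, the $k$th Fourier
coefficient of the unpainted set is roughly a multiple of $e^{-2s}b_k(s)$. The
Brownian motion $b_k$ describes the fluctuations of the \emph{sum} of the two
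occupation measures. One walk gains on the other when the unpainted set is
correlated with the \emph{difference} of the occupation measures, which gives an
independent Brownian motion $b_k'$. Thus mode $k$ contributes a multiple of
$\int e^{-2s}b_k\,db_k'$, which is $\xi$ up to scaling.

This picture is accurate only for the slowest modes. The difficulty is to show,
knowing nothing about the geometry, that all the other modes together contribute
an independent normal variable. To do so we approximate $|\CA_1|-|\CA_2|$ by a
martingale built from the Green potential of the unpainted set. Two summations by
parts turn its quadratic variation into $\CV$ plus a second martingale, in which
the Green's operator is replaced by its square. Squaring suppresses all but the
slowest modes.

\subsection*{Outline}
Section \ref{sec:deduce} derives Theorem \ref{thm:tori} and Corollary
\ref{cor:clt} from the general theorems. Section \ref{sec:prelim} contains
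notation and hitting time estimates. Theorem \ref{thm:var} is proved in Section
\ref{sec:var}. Section \ref{sec:qv} computes the quadratic variation, and Section
\ref{sec:law} proves Theorem \ref{thm:law}. Section \ref{sec:questions} lists some
open problems.

\section{Proof of Theorem \ref{thm:tori} and Corollary \ref{cor:clt}}
\label{sec:deduce}

We begin with a case of the Cameron--Martin formula; compare
\cite[Chapter XI]{RY}.

\begin{lemma}\label{lem:xi}
For $\theta\in\R$,
\[
\E e^{\ii\theta\xi}
=\E\exp\Bigl(-\frac{\theta^2}2\int_0^\infty e^{-s}b(s)^2\,ds\Bigr)
=I_0(2\theta)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first equality follows by conditioning on $b$. The function
$y(s)=I_0(2\theta e^{-s/2})$ decreases to $1$, and its power series shows that
$y''=\theta^2e^{-s}y$. By It\^o's formula,
\[
y(s)^{-1/2}\exp\Bigl(\frac{y'(s)}{2y(s)}b(s)^2
-\frac{\theta^2}2\int_0^se^{-u}b(u)^2\,du\Bigr)
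\]
is a bounded martingale. Now let $s\to\infty$, using $y'(s)=O(e^{-s})$.
\end{proof}

Put $\ell(x)=x^2-\log I_0(2x)$. Comparing power series gives $0<\ell(x)\le Cx^4$
for $x\ne0$. We have
\begin{equation}\label{eq:ell}
\prod_kI_0(2\theta a_k)^{-1/2}
=\exp\Bigl(-\frac{\theta^2}2+\frac12\sum_k\ell(\theta a_k)\Bigr).
\end{equation}
As $\sum_ka_k^4\le a_1^2$, it follows that $\sum_ka_k\xi_k$ is asymptotically
standard normal if and only if $a_1\to0$. Since $\lambda_k\le1$, this is
equivalent to $\lambda_1^2Q\to\infty$.

\begin{proof}[Proof of Corollary \ref{cor:clt}]
Since $H\le Q$, Theorem \ref{thm:var} shows that $\var(|\CA_1|/N)$ is comparable
to $\eps^2$. This gives the first equivalence in (1).

Suppose that $\eps$ is bounded below along a subsequence. Then $|W|$ is bounded by
a constant along it, so every limit law of $W$ has bounded support. No limit law
of $\sum_ka_k\xi_k$ has bounded support. Indeed, along a further subsequence
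either $a_1\to0$ and the limit is normal, or $a_1\ge a>0$. In the second case,
symmetry gives $\p[\sum_ka_k\xi_k\ge x]\ge\frac12\p[a\xi\ge x]>0$ for all $x>0$.
Thus both \eqref{eq:law} and asymptotic normality require $\eps\to0$. With Theorem
\ref{thm:law}, this proves (1).

The condition $\lambda_1^2Q\to\infty$ also implies $\eps\to0$, by \eqref{eq:trel}
and $H\ge\sqrt Q$. Hence (2) follows from Theorem \ref{thm:law} and
\eqref{eq:ell}.

In the two examples $Q\ge N-1$, while $\lambda_1$ has order $1/n$ (see \cite{DS81}
for $S_n$). On the hypercube the eigenvalue $j/n$ has multiplicity $\binom nj$.
Therefore $H/N\to2$, $Q/N\to4$ and $\CV\sim\frac34N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Index the eigenvalues by the nonzero $k\in\Z^d\cap(-n/2,n/2]^d$. Then
\[
\lambda_k=\frac1d\sum_{j=1}^d\sin^2\frac{\pi k_j}n
=\frac{\pi^2|k|^2}{dn^2}\Bigl(1+O\Bigl(\frac{|k|^2}{n^2}\Bigr)\Bigr),
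\qquad \lambda_k\ge\frac{4|k|^2}{dn^2}.
\]
For $d=2$ we get $H/N\sim\frac4\pi\log n$, since
$\sum_{0<|k|\le n}|k|^{-2}\sim2\pi\log n$. For $d\ge3$, $H/N$ is a Riemann sum
converging to the Fourier integral for $G(0)$.

For $d=2,3$, dominated convergence gives $Q\sim d^2\pi^{-4}z_dn^4$. For $d=4$ we
get $Q\sim32\pi^{-2}n^4\log n$, since
$\sum_{0<|k|\le n}|k|^{-4}\sim2\pi^2\log n$. For $d\ge5$, Riemann sums and
Parseval's identity give $Q/N\to\sum_yG(y)^2$.

In every case $\eps\to0$, and $H=o(Q)$ for $d\le4$. Theorem \ref{thm:var} now
gives the variance. The spectral gap has order $n^{-2}$, so Corollary
\ref{cor:clt} gives normality exactly when $d\ge4$. For $d=2,3$ the weights $a_k$
converge in $\ell^2$ to $z_d^{-1/2}|k|^{-2}$, and Theorem \ref{thm:law} identifies
the limit.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\pi$ be the uniform measure on $V$, and let $\la\cdot,\cdot\ra$ and
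$\|\cdot\|$ denote the inner product and norm of $L^2(\pi)$. Matrices act by
$\kappa h(a)=\sum_x\kappa(a,x)h(x)$. Put $L=I-P$, and choose real orthonormal
eigenfunctions $f_k$ with $Lf_k=\lambda_kf_k$. Constants $C$ and implied constants
are absolute unless we say otherwise.

We write $\tau(A)$ for the hitting time of $A$ by a single walk $X$, and
$\tau_i(A)$ for that by $X_i$. Subscripts on $\p$ and $\E$ indicate starting
points; without them the walks are stationary. Let
\[
\tau_*(x)=\tau_1(x)\wedge\tau_2(x),\quad U_t=\{x:\tau_*(x)>t\},\quad
\nu_t=\frac{|U_t|}N,\quad u_t=\Bigl(1-\frac2H\Bigr)^t.
\]
Thus $U_t$ is the unpainted set, and $U_t=V$ for $t<0$. Call $x$ \emph{tied} if
$\tau_1(x)=\tau_2(x)$. Since $X_2(\tau_1(x))$ is uniform, the expected number of
tied sites is at most $1$.

We use transitivity in two ways. First, every function of $P$ has constant
diagonal. In particular, the sum of $f_k(a)^2$ over an eigenspace equals the
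dimension of that eigenspace. Second, the row sums and column sums of an invariant
matrix are all equal.

Define
\[
g=\frac HN,\qquad \sigma=N\eps=\frac{\sqrt Q}g,\qquad
\rho(a,x)=\frac1g\sum_{t\ge0}\Bigl(P^t(a,x)-\frac1N\Bigr),\qquad
\rho_x=\rho(\cdot,x).
\]
The matrix $\rho$ is symmetric and annihilates constants. Its other eigenvalues
are $\gamma_k=1/(g\lambda_k)$, and $\sum_k\gamma_k=N$,
$\sum_k\gamma_k^2=\sigma^2$. Consequently
\begin{equation}\label{eq:rho}
|\rho(a,x)|\le\rho(x,x)=1,\quad \|\rho_x\|=\eps,\quad
\|\rho h\|_\infty\le\sigma\|h\|,\quad L\rho h=\frac{h-\pi(h)}g.
\end{equation}
We also note that
\begin{equation}\label{eq:scales}
\frac1N\le\eps^2,\qquad g\ge\frac12,\qquad \frac1H\le2\eps^2,\qquad
\frac{\sigma^2}2\le\CV=\sigma^2-\frac N{2g}\le\sigma^2.
\end{equation}

\subsection{Elementary estimates}

\begin{lemma}\label{lem:heat}
For $t\ge1$ we have $NP^t(a,x)\le1+Q/t^2$ and
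$\|P^th-\pi(h)\|_\infty\le\sqrt Q\,\|h\|/t$. Moreover, $\rho(a,x)\ge-3\eps$.
\end{lemma}

\begin{proof}
The matrix $NP^t(a,x)-1$ is positive semidefinite, with diagonal entries
$\sum_k(1-\lambda_k)^t\le Q/t^2$. This gives the first bound. The second follows
from Cauchy--Schwarz, because $\|NP^t(a,\cdot)-1\|^2=NP^{2t}(a,a)-1$. Finally,
splitting the series for $\rho$ at $T=\lceil\sqrt Q\rceil$ gives
\[
H\rho(a,x)\ge-T-\sum_k\lambda_k^{-1}e^{-\lambda_kT}\ge-T-Q/T\ge-3\sqrt Q.\qedhere
\]
\end{proof}

We next need an exponential approximation for hitting times, in the manner of
Aldous and Brown \cite{AB92}, with error $\eps^2$. Closely related refinements
appear in \cite{BHT26} and, for tori, in \cite{DK21}. We prove the form that we
use.

Let $A=\{x,y\}$, where $x=y$ is allowed, and set
\[
H_A=\frac H2\bigl(1+\rho(x,y)\bigr),\qquad
\rho_A=\frac{\rho_x+\rho_y}{1+\rho(x,y)}.
\]
Let $P_A$ be the restriction of $P$ to $A^c$; functions on $A^c$ are extended by
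zero. Let $1-\mu$ be the largest eigenvalue of $P_A$, with unit eigenfunction
$\alpha$. Write $\one_{A^c}=c_A\alpha+r$ with $r\perp\alpha$. By eigenvalue
interlacing and \eqref{eq:trel},
\begin{equation}\label{eq:interlace}
\|P_A^th\|\le(1-\lambda_1)^t\|h\|\le e^{-t/(\eps H)}\|h\|
\qquad\text{for }h\perp\alpha.
\end{equation}
The survival probability is
\begin{equation}\label{eq:F}
F_t(a):=\p_a[\tau(A)>t]=(1-\mu)^tc_A\alpha(a)+P_A^tr(a).
\end{equation}

\begin{lemma}\label{lem:hit}
There is an absolute $\eps_0>0$ such that, if $\eps\le\eps_0$, then
\begin{gather}
\mu H_A=1+O(\eps^2),\quad c_A^2=1+O(\eps^2),\quad \|r\|=O(\eps),\quad
\|c_A\alpha-1+\rho_A\|=O(\eps^2),\label{eq:qs}\\
\p[\tau(A)>t]=e^{-t/H_A}+O(\eps^2e^{-t/(2H)}),\label{eq:surv}\\
\|1-F_t\|=O(\eps+t/H).\label{eq:early}
\end{gather}
\end{lemma}

\begin{proof}
For $\eps\le1/10$, Lemma \ref{lem:heat} gives $H/3\le H_A\le H$ and
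$\|\rho_A\|\le3\eps$. The function $h=H_A(1-\rho_A)$ vanishes on $A$, and $Lh=1$
off $A$ by \eqref{eq:rho}. Hence
\[
h=(I-P_A)^{-1}\one_{A^c}=\mu^{-1}c_A\alpha+\tilde r,\qquad
\tilde r\perp\alpha,\quad\|\tilde r\|\le\eps H\|r\|.
\]
Project the identity $\one_{A^c}=h/H_A+\rho_A\one_{A^c}$ onto $\alpha^\perp$. This
gives $\|r\|\le3\eps\|r\|+3\eps$, so $\|r\|=O(\eps)$ and
$\|\tilde r\|=O(\eps^2H)$. The rest of \eqref{eq:qs} follows from
\[
c_A^2=1-\frac{|A|}N-\|r\|^2,\qquad
H_A=\la1,h\ra=\frac{c_A^2}\mu+\la r,\tilde r\ra,\qquad
c_A\alpha=\mu(h-\tilde r).
\]
Since $\mu=O(\eps^2)$, we have $-\log(1-\mu)=(1+O(\eps^2))/H_A$. Thus
$\pi(F_t)=c_A^2(1-\mu)^t+\la r,P_A^tr\ra$ gives \eqref{eq:surv}. Finally,
\eqref{eq:F} gives $\|1-F_t\|\le\|\one_A\|+\mu t+2\|r\|$.
\end{proof}

\begin{lemma}\label{lem:vacant}
If $\eps\le\eps_0$, then for all $\psi:V\to\R$ and $t\ge0$,
\[
\E\Bigl(\sum_x\psi(x)(\one_{U_t}(x)-u_t)\Bigr)^2
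\le Ce^{-t/H}\Bigl(\sum_{x,y}\psi(x)\rho(x,y)\psi(y)
+\eps\sigma\sum_x\psi(x)^2\Bigr).
\]
In particular,
\begin{equation}\label{eq:density}
\E(\nu_t-u_t)^2\le C\eps^2e^{-t/H}.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=t/H$. By \eqref{eq:surv} and the independence of the walks,
\begin{align*}
\E\bigl[(\one_{U_t}(x)-u_t)(\one_{U_t}(y)-u_t)\bigr]
&=e^{-4s/(1+\rho(x,y))}-e^{-4s}+O(\eps^2e^{-s})\\
&=4se^{-4s}\rho(x,y)+O\bigl((\rho(x,y)^2+\eps^2)e^{-s}\bigr).
\end{align*}
The error is a symmetric matrix whose absolute row sums are
$O(N\eps^2e^{-s})=O(\eps\sigma e^{-s})$. The same bound therefore holds for its
operator norm. Taking $\psi=1/N$ gives \eqref{eq:density}.
\end{proof}

\section{The variance}\label{sec:var}

This section proves Theorem \ref{thm:var}. As in \cite{M13}, we use a signed count
of sites and reverse the time of one walk. Let
$S_x=\operatorname{sign}(\tau_2(x)-\tau_1(x))$, with $S_x=0$ at tied sites. Taking
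the coins into account,
\[
4\var(|\CA_1|)=N+\sum_{x\ne y}\E[S_xS_y].
\]

\subsection{An exact formula}
Put $h_y(a,b)=\E_{a,b}S_y$, which is antisymmetric in $(a,b)$. Fix $A=\{x,y\}$ with
$x\ne y$, and let $q_t=\p[\tau(A)=t]$. We claim that
$\p[\tau(A)=t,X(t)=x]=q_t/2$. Let $\Delta_t$ be the difference between this
probability and the one with $y$ in place of $x$. Decomposing at $\tau(A)$,
\[
0=\p[X(t)=x]-\p[X(t)=y]
=\sum_{j\le t}\Delta_j\bigl(P^{t-j}(x,x)-P^{t-j}(x,y)\bigr),
\]
so $\Delta_t=0$ by induction.

By reversibility, $\p[\tau(A)>t,X(t)=z]=\pi(z)F_t(z)$. Now apply the Markov
property at the first time either walk enters $A$. If exactly one walk enters, at
$x$, while the other is at $z$, the conditional mean of $S_xS_y$ is $h_y(x,z)$. If
both enter, then $S_xS_y$ is $-1$ when they enter at different points and $0$
otherwise. Writing $\bar F_A=\sum_tq_tF_t$, we obtain
\begin{equation}\label{eq:exact}
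4\var(|\CA_1|)=N+\sum_{x\ne y}
\Bigl(2\la\bar F_A,h_y(x,\cdot)\ra-\frac12\sum_tq_t^2\Bigr).
\end{equation}

For lazy walk on the complete graph, $h_y(x,z)=0$ whenever $x,z\ne y$, and
$\sum_tq_t^2\sim1/(2N)$. Thus \eqref{eq:exact} gives $\var(|\CA_1|)\sim3N/16$,
whereas \cite[Theorem 1.3]{M13} gives $N/4$. This is the correction mentioned in
the introduction.

\subsection{Small $\eps$}
In this subsection we assume $\eps\le\eps_0$.

\begin{lemma}\label{lem:h}
The function $(a,b)\mapsto h_y(a,b)-\rho_y(a)+\rho_y(b)$ has norm $O(\eps^2)$ in
$L^2(\pi\otimes\pi)$.
\end{lemma}

\begin{proof}
Off $y$ we have $P\rho_y=\rho_y+1/H$. Hence $\rho_y(X_1(t))-\rho_y(X_2(t))$,
stopped at $\tau_*(y)$, is a bounded martingale. By optional stopping, the
function in the lemma equals $D(a,b)-D(b,a)$, where
\[
D(a,b)=\sum_t\p_a[\tau(y)=t]\,P_{\{y\}}^t(\rho_y\one_{\{y\}^c})(b).
\]
By \eqref{eq:qs} with $A=\{y\}$ we have $\la\rho_y,\alpha\ra=O(\eps^2)$. So
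\eqref{eq:interlace} gives
\[
\|D(a,\cdot)\|\le C\eps^2+\eps\,\E_ae^{-\tau(y)/(\eps H)}.
\]
The last expectation is an average of $1-F_t(a)$ over a geometric time $t$ with
mean at most $\eps H$. By \eqref{eq:early}, its norm as a function of $a$ is
$O(\eps)$.
\end{proof}

We return to $A=\{x,y\}$ with $x\neq y$. Here $q_t\le q_0=2/N$, and for $t\ge1$,
\[
q_t=c_A^2\mu(1-\mu)^{t-1}+e_t,\qquad
e_t=\la r,P_A^{t-1}(I-P_A)r\ra\ge0,\qquad \sum_te_t=O(\eps^2).
\]
Summing geometric series gives
\begin{gather*}
\sum_tq_t(1-\mu)^t=\frac12+O(\eps^2),\qquad
\sum_tq_te^{-t/(\eps H)}=O(\eps),\\
\sum_tq_t^2=\frac\mu2+O\Bigl(\frac{\eps^2}N\Bigr)
=\frac1H+O\Bigl(\frac{|\rho(x,y)|+\eps^2}N\Bigr).
\end{gather*}
The average of $|\rho(x,y)|$ over all pairs is at most $\eps$. So the last term of
\eqref{eq:exact} contributes $-N/(2g)+O(\eps N)$.

The first two estimates, with \eqref{eq:F} and \eqref{eq:qs}, show that
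$\|2\bar F_A-1+\rho_A\|=O(\eps^2)$. By Lemma \ref{lem:h}, $h_y$ has norm
$O(\eps)$. We may therefore replace $2\bar F_A$ by $1-\rho_A$ in \eqref{eq:exact},
with total error $O(N^2\eps^3)=O(\eps\sigma^2)$. By antisymmetry,
\[
\sum_{x\ne y}\la1,h_y(x,\cdot)\ra=-\sum_y\la1,h_y(y,\cdot)\ra=1-N.
\]
By Lemma \ref{lem:h} and $\pi(\rho_A)=0$,
\[
-\sum_{x\ne y}\la\rho_A,h_y(x,\cdot)\ra
=\sum_{x\ne y}\frac{\eps^2+\la\rho_x,\rho_y\ra}{1+\rho(x,y)}+O(\eps\sigma^2)
=\sigma^2+O(\eps\sigma^2).
\]
In the last step, removing the denominator costs $O(\eps^2|\rho(x,y)|)$ for each
pair, adding the diagonal costs $O(N\eps^2)$, and $\sum_x\rho_x=0$. Altogether
\[
4\var(|\CA_1|)=\sigma^2-\frac N{2g}+O(\eps\sigma^2)=\CV(1+O(\eps)).
\]
After decreasing $\eps_0$ if necessary, this proves Theorem \ref{thm:var} for
$\eps\le\eps_0$.

\subsection{Large $\eps$}
Suppose that $\eps>\eps_0$. Then $\CV$ is comparable to $N^2$, so we need only
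prove $\var(|\CA_1|)\ge cN^2$. The coins alone contribute at least $1/(4N)$ to the
variance. Hence we may assume that $N$ is larger than any given constant. The idea
is that, with probability bounded below, $X_1$ is confined to half of the graph
for a long time.

Let $f=\pm f_1$, with the sign chosen so that $D=\{f>0\}$ has $\pi(D)\le\frac12$.
The multiplicity of $\lambda_1$ is at most $\lambda_1H\le\eps_0^{-2}$. Thus
$\|f\|_\infty\le1/\eps_0$ and $\pi(f^+)=\frac12\pi(|f|)\ge\eps_0/2$. For large $N$
we have $\lambda_1\le\frac12$, so $(1-\lambda_1)^t\ge\exp(-2t/(\eps_0^2H))$. Since
$Pf^+\ge(1-\lambda_1)f^+$ on $D$,
\begin{equation}\label{eq:confine}
\E_a\bigl[f^+(X(t));X[0,t]\subset D\bigr]\ge(1-\lambda_1)^tf^+(a).
\end{equation}

Let $\mathsf r(t)$ be the fraction of $V$ visited by $X_1$ up to time $t$. Write
$\tau$ for the stationary hitting time of a point, so that $\E\tau=H$. Then
\[
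\Theta:=\E\bigl[|\CA_1|/N\bigm|X_1\bigr]\le\sum_t\p[\tau=t]\,\mathsf r(t),
\qquad \E\Theta=\tfrac12.
\]
Fix a small constant $\delta>0$, and let $t_1$ be the least time with
$\p[\tau\le t_1]\ge\delta$. Then $t_1\le2H$ and
$\E\mathsf r(t_1)\le\delta+1/N\le2\delta$. By \eqref{eq:confine} and Markov's
inequality,
\[
\E\bigl[f^+(X_1(t_1));X_1[0,t_1]\subset D,\ \mathsf r(t_1)\le\tfrac14\bigr]
\ge\tfrac12\eps_0e^{-4/\eps_0^2}-8\delta/\eps_0.
\]
Choose $\delta$ so that the right side is positive, and put
$t_2=\lceil8H/\delta\rceil$. Apply the Markov property at $t_1$ and use
\eqref{eq:confine} again. It follows that the event
$\{X_1[0,t_2]\subset D,\ \mathsf r(t_1)\le\frac14\}$ has probability at least an
absolute constant $c>0$. On this event,
\[
\Theta\le\tfrac12-\tfrac14\p[\tau\le t_1]+\p[\tau>t_2]\le\tfrac12-\delta/8.
\]
Therefore $\var(|\CA_1|)\ge N^2\var(\Theta)\ge c(\delta/8)^2N^2$. This completes
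the proof of Theorem \ref{thm:var}.\qed

\section{The quadratic variation}\label{sec:qv}

From now on we work along a sequence of chains with $\eps\to0$, so that
$N,\sigma\to\infty$. The symbol $o_\p$ refers to convergence in probability. Let
$\CF_t$ be generated by the coins and by both walks up to time $t$. For martingales,
$\la M\ra_t$ and $\la M,M'\ra_t$ denote predictable brackets. We use the standard
fact that a martingale started at $0$ tends to $0$ in probability if its bracket
does. Put
\[
\Gamma(\psi,\psi')=P(\psi\psi')-P\psi\,P\psi',\qquad
\Gamma\psi=\Gamma(\psi,\psi).
\]

\subsection{Estimates on potentials}
For $f:V\to\R$ define
\[
\varphi_t^f=\rho\bigl(f\cdot(\one_{U_t}-u_t)\bigr),\qquad
\Phi^f=\sup_{t\ge0}\|\varphi_t^f\|_\infty.
\]
For $f=1$ we write $\varphi_t=\rho\one_{U_t}$ and $\Phi$. Apply Lemma
\ref{lem:vacant} with $\psi=\rho_af$, and use $\gamma_1\le\sigma$. This gives
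\begin{equation}\label{eq:phi2}
\E\|\varphi_t^f\|^2\le C\eps\sigma^2\|f\|_\infty^2.
\end{equation}

\begin{lemma}\label{lem:sup}
We have $\Phi^f\le\sigma\|f\|_\infty$. If $\|f\|_\infty$ stays bounded, then
$\E(\Phi^f)^2=o(\sigma^2)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:rho}. It remains to show that
$\Phi^f=o_\p(\sigma)$ when $\|f\|_\infty\le1$. Fix $\eta>0$ and let
$T=\lceil\eta\sqrt Q\rceil$. Since $\|L\varphi_t^f\|_\infty\le2/g$, Lemma
\ref{lem:heat} gives
\[
\|\varphi_t^f\|_\infty\le2T/g+\|P^T\varphi_t^f\|_\infty
\le2\eta\sigma+4+\|\varphi_t^f\|/\eta.
\]
By \eqref{eq:phi2}, $\|\varphi_t^f\|_\infty=o_\p(\sigma)$ along any deterministic
sequence of times.

Now choose $0=t_0<\dots<t_p<t_{p+1}=\infty$ with $p=O(1/\eta)$ and
$u_{t_j}-u_{t_{j+1}}\le\eta$, where $u_\infty=\nu_\infty=0$. For
$t_j\le t<t_{j+1}$, \eqref{eq:rho} gives
\[
\|\varphi_t^f-\varphi_{t_j}^f\|_\infty
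\le\sigma\bigl((\nu_{t_j}-\nu_{t_{j+1}})^{1/2}+\eta\bigr).
\]
By \eqref{eq:density}, $\Phi^f/\sigma\le\sqrt\eta+\eta+o_\p(1)$, and $\eta$ is
arbitrary.
\end{proof}

The next lemma controls the influence of recently painted sites.

\begin{lemma}\label{lem:recent}
If $\|\kappa(a,\cdot)\|\le\eps$ for all $a$, then for all $t\ge0$ and $T\ge1$,
\[
\E\Bigl(\sum_{x\in U_{t-T}\setminus U_t}|\kappa(X_i(t),x)|\Bigr)^2
\le C\sigma^2(\eps+T/H)^2.
\]
\end{lemma}

\begin{proof}
Condition on both positions at time $t$ and reverse time. Then
$U_{t-T}\setminus U_t$ lies in the union of the ranges of two walks of length at
most $T$. By Cauchy--Schwarz, transitivity and \eqref{eq:early},
\[
m_T:=\max_{a,b}\sum_x|\kappa(a,x)|\,\p_b[\tau(x)\le T]\le C\sigma(\eps+T/H).
\]
Expand the square and apply the strong Markov property at the earlier of the two
hitting times. This gives
$\E_b\bigl(\sum_{x:\tau(x)\le T}|\kappa(a,x)|\bigr)^2\le2m_T^2$ for all $a,b$.
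\end{proof}

Let $X^*(x)$ be the position at time $\tau_*(x)$ of the walk that does \emph{not}
paint $x$. Since $X_2(\tau_1(x))$ and $X_1(\tau_2(x))$ are uniform,
\begin{equation}\label{eq:Rstar}
R:=\sum_x|\rho(X^*(x),x)|\qquad\text{satisfies}\qquad\E R\le2\sigma.
\end{equation}
Without the absolute values there is cancellation.

\begin{lemma}\label{lem:other}
Suppose that each $\kappa(\cdot,x)$ has mean zero and norm at most $B$. Let
$\omega$ be a deterministic function with $|\omega|\le1$. Then
\[
\E\Bigl|\sum_{x:\tau_1(x)<\tau_2(x)}
\omega(\tau_1(x))\,\kappa(X_2(\tau_1(x)),x)\Bigr|=o(NB).
\]
\end{lemma}

\begin{proof}
Put $T=\lceil\sqrt\eps H\rceil$, $t_x=\tau_1(x)$ and
$Y_x=\omega(t_x)\kappa(X_2(t_x),x)\one_{\{\tau_2(x)>t_x-T\}}$. By stationarity and
\eqref{eq:early}, $\p[t_x-T<\tau_2(x)\le t_x]=O(\sqrt\eps)$. By Cauchy--Schwarz,
the sum in the lemma thus differs from $\sum_xY_x$ by $O(NB\eps^{1/4})$ in $L^1$.

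We always have $|\E[Y_xY_y\mid X_1]|\le B^2$. If $t_y\ge t_x+T$, condition also on
$X_2$ up to time $t_y-T$. This improves the bound to
$B\|P^T\kappa(\cdot,y)\|\le B^2e^{-1/\sqrt\eps}$. By the strong Markov property,
the expected number of pairs with $|t_x-t_y|<T$ is at most
$2\sum_{x,y}\p_x[\tau(y)\le T]=O(N^2\sqrt\eps)$. Hence
$\E(\sum_xY_x)^2=o(N^2B^2)$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\psi_t$ be $\CF_t$-measurable functions on $V$ such that
$\Psi=\sup_t\|\psi_t\|_\infty$ is bounded. For every $T\le\infty$,
\[
\E\sum_{t<T}\Gamma\psi_t(X_i(t))\le
\E\Bigl[\Psi^2+2\Psi\sum_{t<T}|\psi_{t+1}-\psi_t|(X_i(t+1))
+2\sum_{t<T}|\psi_tL\psi_t|(X_i(t))\Bigr].
\]
\end{lemma}

\begin{proof}
We have $\Gamma\psi\le P(\psi^2)-\psi^2+2\psi L\psi$ and
$\E P(\psi_t^2)(X_i(t))=\E\psi_t(X_i(t+1))^2$. Use
$\psi_t^2\le\psi_{t+1}^2+2\Psi|\psi_{t+1}-\psi_t|$ and sum over $t$.
\end{proof}

\subsection{The martingale}
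Neither walk is in $U_t$ at time $t$, so \eqref{eq:rho} gives
\begin{equation}\label{eq:drift}
P\varphi_t(X_i(t))=\varphi_t(X_i(t))+\nu_t/g.
\end{equation}
The drift is the same for the two walks. Therefore
\[
M_t=\sum_{j<t}\bigl[\varphi_j(X_1(j+1))-\varphi_j(X_1(j))
-\varphi_j(X_2(j+1))+\varphi_j(X_2(j))\bigr]
\]
is a martingale, with $\la M\ra_t=\sum_i\sum_{j<t}\Gamma\varphi_j(X_i(j))$. The sums
involving $\varphi_t$ below have bounded terms which vanish after the cover time.
As the cover time is integrable, they may be rearranged freely.

Write $\varphi_j=\sum_{x\in U_j}\rho_x$, sum first over $j$, and use
$\sum_x\rho_x=0$. We find
\[
M_\infty=\sum_x\bigl[\rho_x(X_1(\tau_*(x)))-\rho_x(X_2(\tau_*(x)))\bigr]
=\sum_xS_x\bigl(1-\rho(X^*(x),x)\bigr).
\]
Lemma \ref{lem:other} with $\kappa=\rho$ and the bound on tied sites now give
\begin{equation}\label{eq:approx}
|\CA_1|-|\CA_2|=M_\infty+o_\p(\sigma).
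\end{equation}

Let $\rho^{(2)}$ be the matrix square of $\rho$, and define
\[
\chi_t=\rho\varphi_t=\rho^{(2)}\one_{U_t},\qquad
Z_i=\sum_{t\ge0}u_t\bigl[\chi_t(X_i(t+1))-P\chi_t(X_i(t))\bigr].
\]

\begin{proposition}\label{prop:qv}
We have $\E\la M\ra_\infty=O(\sigma^2)$ and
\[
\la M\ra_\infty=\CV-2(Z_1+Z_2)+o_\p(\sigma^2).
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let
$J=\sum_{i,t}[\varphi_t(X_i(t+1))^2-P(\varphi_t^2)(X_i(t))]$. This is the final
value of a martingale whose bracket is at most $4\Phi^2\la M\ra_\infty$. By
\eqref{eq:drift},
\begin{equation}\label{eq:qv1}
\la M\ra_\infty=\sum_{i,t}\bigl[\varphi_t(X_i(t+1))^2-\varphi_t(X_i(t))^2\bigr]
-\frac2{g^2}\sum_t\nu_t^2-\frac2g\sum_{i,t}\nu_t\varphi_t(X_i(t))-J.
\end{equation}
We have $|\varphi_0|\le2$ and
$\varphi_t-\varphi_{t+1}=\sum_{x:\tau_*(x)=t+1}\rho_x$. So the first sum in
\eqref{eq:qv1} equals
\[
O(1)+\sum_{i,t}\ \sum_{x:\tau_*(x)=t+1}
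\rho(X_i(t+1),x)\,(\varphi_t+\varphi_{t+1})(X_i(t+1)).
\]
The terms in which walk $i$ does not paint $x$ total at most $2\Phi R$ in absolute
value. The others telescope. Indeed, with
$\mathcal E_t=\sum_{x,y\in U_t}\rho(x,y)$,
\[
\sum_{x:\tau_*(x)=t+1}(\varphi_t+\varphi_{t+1})(x)=\mathcal E_t-\mathcal E_{t+1},
\qquad 0\le\mathcal E_0\le4,\quad\mathcal E_\infty=0.
\]
Thus the first sum in \eqref{eq:qv1} is $O(1+\Phi R)$.

By \eqref{eq:density} and $\sum_tu_t^2=H/4+O(1)$, we have
$2g^{-2}\sum_t\nu_t^2=N/(2g)+o(\sigma^2)$ in $L^1$. In the third sum we may replace
$\nu_t$ by $u_t$. By \eqref{eq:density} and Lemma \ref{lem:sup}, the error in
$L^1$ is $O(N\eps(\E\Phi^2)^{1/2})=o(\sigma^2)$.

\emph{Step 2.} We have $\varphi_t/g=L\chi_t$ and
$\|\chi_t\|_\infty\le\sigma\Phi$. Summation by parts gives
\begin{align*}
\frac1g\sum_tu_t\varphi_t(X_i(t))
&=Z_i+\sum_tu_t\bigl[\chi_t(X_i(t))-\chi_t(X_i(t+1))\bigr]\\
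&=Z_i-\sum_{x:\tau_*(x)\ge1}u_{\tau_*(x)-1}\,\rho^{(2)}(X_i(\tau_*(x)),x)
+O(\sigma\Phi).
\end{align*}
Sum over $i$, noting that $|\rho^{(2)}(a,x)|\le\rho^{(2)}(x,x)=\sigma^2/N$. The
terms in which walk $i$ does not paint $x$ total $o(\sigma^2)$ in $L^1$, by Lemma
\ref{lem:other} and the bound on tied sites. By \eqref{eq:density}, the other
terms total
\[
\sigma^2\sum_tu_t(\nu_t-\nu_{t+1})
=\sigma^2\Bigl(\nu_0-\frac2H\sum_tu_t\nu_{t+1}\Bigr)
=\frac{\sigma^2}2+o(\sigma^2)\quad\text{in }L^1.
\]

\emph{Step 3.} Substituting in \eqref{eq:qv1}, we obtain
\[
\la M\ra_\infty=\sigma^2-\frac N{2g}-2(Z_1+Z_2)-J+O(\Phi R)+o(\sigma^2),
\]
where the last error is in $L^1$. Now $\E Z_i=\E J=0$ and
$\E[\Phi R]\le2\sigma^2$, so $\E\la M\ra_\infty=O(\sigma^2)$. By Lemma
\ref{lem:sup}, the bracket of $J$ is then $o_\p(\sigma^4)$, whence
$J=o_\p(\sigma^2)$. Finally, $\Phi R=o_\p(\sigma^2)$ by Lemma \ref{lem:sup} and
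\eqref{eq:Rstar}.
\end{proof}

\section{The limit law}\label{sec:law}

It suffices to prove Theorem \ref{thm:law} along a subsequence on which
\[
\CV/\sigma^2\to v_0\in[\tfrac12,1],\qquad
\gamma_k/\sigma\to r_k\quad\text{for each }k.
\]
Fix $\delta\in(0,1)$ different from all the $r_k$, and let $m\le\delta^{-2}$ be the
number of $r_k$ exceeding $\delta$. We call the modes $k\le m$ \emph{slow} and the
others \emph{fast}. Eventually the slow modes are exactly those with
$\gamma_k>\delta\sigma$, so they make up whole eigenspaces. For $k\le m$,
transitivity and \eqref{eq:scales} give
\begin{equation}\label{eq:slow}
\frac1\eps\le\lambda_kH\le\frac1{\delta\eps},\qquad
\lambda_k\le\frac{2\eps}\delta,\qquad
\|f_k\|_\infty^2\le m,\qquad \Gamma f_k\le2m\lambda_k.
\end{equation}
For the last bound, note that the sum of $\Gamma f_k$ over an eigenspace is
constant, equal to the dimension times $1-(1-\lambda_k)^2$. Since
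$\CV=\sum_k\gamma_k^2(1-\lambda_k/2)$ and $\delta$ is arbitrary, \eqref{eq:slow}
also implies $\sum_kr_k^2\le v_0$.

\subsection{Fast modes}
Let $\rho^\fa$ be the part of $\rho$ belonging to the fast modes. Put
$\varphi_t^\fa=\rho^\fa\one_{U_t}$ and $\chi_t^\fa=\rho\varphi_t^\fa$. Define
$Z_i^\fa$ like $Z_i$, with $\chi_t^\fa$ in place of $\chi_t$.

\begin{lemma}\label{lem:fast}
We have $\limsup\sigma^{-4}\E(Z_i^\fa)^2\le C\delta$, with $C$ absolute.
\end{lemma}

\begin{proof}
We have $\|\rho^\fa(a,\cdot)\|\le\eps$, and $\gamma_k\le\delta\sigma$ for fast $k$.
So Lemma \ref{lem:vacant} gives
$\E\|\varphi_t^\fa\|^2\le C(\delta+\eps)\eps\sigma^2$. Let
$T=\lceil\sqrt Q\rceil$, so that $P^T(a,x)\le2/N$. By Lemma \ref{lem:recent},
\[
\E\varphi_t^\fa(X_i(t))^2\le4\E\|\varphi_{t-T}^\fa\|^2+C\eps^2\sigma^2
\le C(\delta+\eps)\eps\sigma^2,
\]
where $\varphi^\fa_{t-T}=0$ if $t<T$.

Apply Lemma \ref{lem:energy} to $\psi_t=u_t\chi_t^\fa$. Its left side is
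$\E(Z_i^\fa)^2$. We have
$\|\chi_t^\fa\|_\infty\le\sigma\|\varphi_t^\fa\|\le\sigma\Phi$. The entries of
$\rho\rho^\fa$ are at most $\sigma^2/N$ in absolute value, so
$\sum_t\|\psi_{t+1}-\psi_t\|_\infty\le\sigma\Phi+\sigma^2$. By Lemma
\ref{lem:sup}, the first two terms in Lemma \ref{lem:energy} are thus
$o(\sigma^4)$. The third is at most
\[
\frac{2\sigma}g\sum_tu_t^2\,
\E\bigl[\|\varphi_t^\fa\|\,|\varphi_t^\fa(X_i(t))|\bigr]
\le CN\sigma(\delta+\eps)\eps\sigma^2=C(\delta+\eps)\sigma^4.\qedhere
\]
\end{proof}

\subsection{Slow modes}
For $k\le m$, put $v_k(t)=\la\one_{U_t},f_k\ra$ and define the martingale
\[
\beta_k(t)=\frac1{2\sqrt{\lambda_kH}}\sum_{i=1}^2\sum_{j<t}
\bigl[f_k(X_i(j+1))-Pf_k(X_i(j))\bigr].
\]
By \eqref{eq:slow}, its increments tend to $0$ uniformly and have conditional
variance at most $m/H$.

\begin{lemma}\label{lem:slow}
For fixed $K>0$ and $k,l\le m$, the following hold in probability.
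\begin{enumerate}
\item $\la\beta_k,\beta_l\ra_{\lfloor KH\rfloor}\to K\one_{\{k=l\}}$.
\item $\sup_{t\le KH}\bigl|\sqrt{\lambda_kH}\,v_k(t)+2u_t\beta_k(t)\bigr|\to0$.
\item $\sup_{t\le KH}|\la M,\beta_k\ra_t|/\sigma\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\delta$ and $K$. We write $f,\lambda,v$ for
$f_k,\lambda_k,v_k$.

(1) The function $\Gamma(f_k,f_l)$ is $O(\lambda)$ and has mean
$(2\lambda-\lambda^2)\one_{\{k=l\}}$. Correlations of the stationary walk decay at
rate $\lambda_1$. Hence the sum of this function over $\lfloor KH\rfloor$ steps
has variance $O(\lambda^2H/\lambda_1)=o(\lambda^2H^2)$. This proves (1).

(2) Let $A_i(t)$ be the sum of $f(x)$ over the sites painted $i$ by time $t$. We
claim that, uniformly in $t\le KH$,
\begin{equation}\label{eq:linear}
A_i(t)=\frac1g\sum_{j<t}\bigl[u_jf(X_i(j))+v(j)\bigr]+o_\p(N\sqrt\eps).
\end{equation}
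By \eqref{eq:rho}, $-L\varphi_j^f(X_i(j))=[u_jf(X_i(j))+v(j)]/g$. Moreover,
\[
\varphi_{j+1}^f-\varphi_j^f
=-\sum_{x:\tau_*(x)=j+1}f(x)\rho_x+(u_j-u_{j+1})\rho f,
\qquad\|\rho f\|_\infty\le\sigma.
\]
Adding up the increments of $\varphi_j^f(X_i(j))$ therefore gives
\[
A_i(t)-\frac1g\sum_{j<t}\bigl[u_jf(X_i(j))+v(j)\bigr]
=\sum_{j<t}\bigl[\varphi_j^f(X_i(j+1))-P\varphi_j^f(X_i(j))\bigr]+O(\sigma+R).
\]
Both $\sum_j\|\varphi^f_{j+1}-\varphi^f_j\|_\infty$ and
$\sum_{j\le KH}\|L\varphi_j^f\|_\infty$ are $O(N)$. By Lemmas \ref{lem:energy} and
\ref{lem:sup}, the martingale on the right has variance
$O(N\E\Phi^f)=o(N^2\eps)$. Since $\sigma=o(N\sqrt\eps)$, Doob's inequality and
\eqref{eq:Rstar} prove \eqref{eq:linear}.

Put $y_j=f(X_1(j))+f(X_2(j))$. As $A_1(t)+A_2(t)=-Nv(t)$, \eqref{eq:linear} yields
\[
v(t)=-\frac1H\sum_{j<t}\bigl[u_jy_j+2v(j)\bigr]+o_\p(\sqrt\eps).
\]
Without the error term, this equation is solved by
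$-u_{t-1}H^{-1}\sum_{j<t}y_j$. By Gronwall's inequality, $v(t)$ differs from this
solution by $o_\p(\sqrt\eps)$, uniformly in $t\le KH$. Finally,
$\lambda\sum_{j<t}y_j=2\sqrt{\lambda H}\,\beta_k(t)+O(1)$, and
$\sup_{t\le KH}|\beta_k(t)|$ is bounded in $L^2$. This proves (2).

(3) By Cauchy--Schwarz,
$|\la M,\beta_k\ra_t-\la M,\beta_k\ra_{t'}|^2\le m\la M\ra_\infty|t-t'|/H$. By
Proposition \ref{prop:qv}, it thus suffices to treat a deterministic $t\le KH$.
Put $C_i=\sum_{j<t}\Gamma(\varphi_j,f)(X_i(j))$. We must show that
$C_1-C_2=o_\p(\sigma/\sqrt\eps)=o_\p(N\sqrt\eps)$. By \eqref{eq:drift},
\begin{equation}\label{eq:C}
C_i=\sum_{j<t}\bigl[P(\varphi_jf)-\varphi_jf\bigr](X_i(j))
-\frac{1-\lambda}g\sum_{j<t}\nu_jf(X_i(j))
+\lambda\sum_{j<t}(\varphi_jf)(X_i(j)).
\end{equation}

In the first sum, replace $P(\varphi_jf)(X_i(j))$ by $(\varphi_jf)(X_i(j+1))$. The
error is a martingale. Since
$\Gamma(\varphi_jf)\le2\|f\|_\infty^2\Gamma\varphi_j+2\Phi^2\Gamma f$, its variance
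is $O(\sigma^2+\E\Phi^2/\eps)=o(N^2\eps)$. After the replacement, summation by
parts shows that the first sum equals $A_i(t)+O(\sigma+R)$. In the second sum we
may replace $(1-\lambda)\nu_j$ by $u_j$, with error $O(\sigma)$ in $L^1$, by
\eqref{eq:density} and \eqref{eq:slow}. By \eqref{eq:linear}, the first two terms
of \eqref{eq:C} therefore total $g^{-1}\sum_{j<t}v(j)+o_\p(N\sqrt\eps)$. The main
term here does not depend on $i$.

It remains to compare the third terms. Let $T=\lceil\eps^{3/4}H\rceil$. By Lemma
\ref{lem:recent}, replacing $\varphi_j$ by $\varphi_{j-T}$ costs
$O(\lambda H\sigma\eps^{3/4})=o(N\sqrt\eps)$ in $L^1$. Put
\[
Y_j=(\varphi_{j-T}f)(X_1(j))-(\varphi_{j-T}f)(X_2(j)),
\]
which vanishes for $j<T$. For $j\ge T$, Lemma \ref{lem:heat} and \eqref{eq:phi2}
give
\[
\E Y_j^2=O(\eps\sigma^2),\qquad
\E\bigl|\E[Y_j\mid\CF_{j-T}]\bigr|=O(\eps^{1/4}\sqrt\eps\,\sigma).
\]
The variables $Y_j-\E[Y_j\mid\CF_{j-T}]$ are uncorrelated at lags of $T$ or more.
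Hence
\[
\lambda\,\E\Bigl|\sum_{j<t}Y_j\Bigr|
=O\Bigl(\lambda H\sqrt\eps\,\sigma\bigl(\eps^{1/4}+\sqrt{T/H}\bigr)\Bigr)
=o(N\sqrt\eps).\qedhere
\]
\end{proof}

Let $b_1,b_2,\dots$ be independent standard Brownian motions, and set
\[
\Xi_k=16\int_0^\infty e^{-4s}b_k(s)^2\,ds
=1+8\int_0^\infty e^{-4s}b_k(s)\,db_k(s).
\]
The second equality is It\^o's formula. Define
\[
\Sigma_\delta=v_0+\sum_{k\le m}r_k^2(\Xi_k-1),\qquad
\Sigma=v_0+\sum_{k\ge1}r_k^2(\Xi_k-1).
\]
These variables are nonnegative, and $\Sigma_\delta\to\Sigma$ in $L^1$ as
$\delta\to0$. Given times $0=s_0<\dots<s_p$, write
\[
\zeta=\bigl(\beta_k(\lfloor s_jH\rfloor)\bigr)_{k\le m,\,j\le p},\qquad
\zeta^\infty=\bigl(b_k(s_j)\bigr)_{k\le m,\,j\le p}.
\]

\begin{lemma}\label{lem:bracket}
For every $\eta>0$ there are times $s_j$ and a continuous function $F\ge0$ such
that
\[
\limsup\E\bigl[1\wedge|\sigma^{-2}\la M\ra_\infty-F(\zeta)|\bigr]
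\le C\sqrt\delta+\eta,\qquad \E|F(\zeta^\infty)-\Sigma_\delta|\le\eta,
\]
with $C$ absolute.
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:qv}. By Lemma \ref{lem:fast}, the fast modes account
for the error $C\sqrt\delta$. Since
$\chi_t-\chi_t^\fa=\sum_{k\le m}\gamma_k^2v_k(t)f_k$, the slow modes contribute to
$-2\sigma^{-2}(Z_1+Z_2)$ the amount
\[
-4\sum_{k\le m}\frac{\gamma_k^2}{\sigma^2}\sum_tu_t\sqrt{\lambda_kH}\,v_k(t)
\bigl(\beta_k(t+1)-\beta_k(t)\bigr).
\]
By Lemma \ref{lem:vacant} with $\psi=f_k/N$, the quantity
$\lambda_kH\,\E v_k(t)^2$ is bounded. So the part of this sum with $t>KH$ is
uniformly small in $L^2$ when $K$ is large. For $t\le KH$, Lemma
\ref{lem:slow}(2) allows us to replace $\sqrt{\lambda_kH}\,v_k(t)$ by
$-2u_t\beta_k(t)$, because the bracket of the error tends to $0$ in probability.

Now take a partition $(s_j)$ of $[0,K]$ and freeze the integrand $u_t^2\beta_k(t)$
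on each interval. The increments of $\beta_k$ have conditional variance at most
$m/H$. Hence the limit superior of the resulting $L^2$ error tends to $0$ with the
mesh. We are left with a polynomial in $\zeta$, whose value at $\zeta^\infty$ is
\[
v_0+8\sum_{k\le m}r_k^2\sum_{j<p}e^{-4s_j}b_k(s_j)
\bigl(b_k(s_{j+1})-b_k(s_j)\bigr).
\]
This is an It\^o sum approximating $\Sigma_\delta$ in $L^2$. Let $F$ be the
positive part of the polynomial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}
The bracket of $M$ is asymptotically a function of martingales orthogonal to $M$.
It remains to deduce that $M_\infty$ is asymptotically normal given those
martingales. This is the principle behind the asymptotic form of Knight's theorem
\cite[Chapter XIII]{RY}; we give a direct argument.

Fix $\theta\in\R$ and $\Lambda>0$. By Lemma \ref{lem:sup}, there is a deterministic
sequence $\epsilon'\to0$ with $\p[\Phi>\epsilon'\sigma]\to0$. Let $\widehat M$ be
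$M/\sigma$, stopped at the first $t$ for which
$\|\varphi_t\|_\infty>\epsilon'\sigma$ or $\la M\ra_{t+1}>\Lambda\sigma^2$. Its
increments are at most $4\epsilon'$ and its bracket is at most $\Lambda$. Moreover,
\begin{equation}\label{eq:stop}
\la\widehat M\ra_\infty=\Lambda\wedge\sigma^{-2}\la M\ra_\infty+o_\p(1),\qquad
\limsup\p[\widehat M_\infty\ne M_\infty/\sigma]\le C/\Lambda,
\end{equation}
the second bound by Proposition \ref{prop:qv}.

Take $\zeta$ and $F$ from Lemma \ref{lem:bracket}. For a fixed vector $w$, the
variable $\theta\widehat M_\infty+w\cdot\zeta$ is the final value of a martingale
$M'$. Its increments tend to $0$ uniformly and its bracket is bounded by a
constant. By Lemma \ref{lem:slow}(1) and (3),
\[
\la M'\ra_\infty
=\theta^2\la\widehat M\ra_\infty+\var(w\cdot\zeta^\infty)+o_\p(1).
\]
The process $e^{\ii M'_t}/\prod_{j<t}\E[e^{\ii(M'_{j+1}-M'_j)}\mid\CF_j]$ is a
martingale. By Taylor expansion, the logarithm of the denominator is
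$-\frac12\la M'\ra_t+o(1)$ uniformly, so this martingale is bounded. Put
$\mathcal D=\exp(\ii\theta\widehat M_\infty
+\frac12\theta^2\la\widehat M\ra_\infty)$. We conclude that
\[
\E[\mathcal De^{\ii w\cdot\zeta}]\to\E e^{\ii w\cdot\zeta^\infty}
\qquad\text{for every }w.
\]
The vectors $\zeta$ are tight and $|\mathcal D|\le e^{\theta^2\Lambda/2}$. By
uniqueness of Fourier transforms,
$\E[\mathcal D\,h(\zeta)]\to\E h(\zeta^\infty)$ for every bounded continuous $h$.

Choose $h=\exp(-\frac12\theta^2(F\wedge\Lambda))$. Lemma \ref{lem:bracket} and
\eqref{eq:stop} give
\[
\limsup\bigl|\E e^{\ii\theta\widehat M_\infty}
-\E e^{-\theta^2(\Sigma_\delta\wedge\Lambda)/2}\bigr|
\le C_{\theta,\Lambda}(\sqrt\delta+\eta).
\]
Let $\eta\to0$, then $\delta\to0$, and finally $\Lambda\to\infty$. Using
\eqref{eq:stop} once more, we obtain
\[
\E e^{\ii\theta M_\infty/\sigma}\longrightarrow\E e^{-\theta^2\Sigma/2}
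=\exp\Bigl(-\frac{v_0\theta^2}2+\frac12\sum_k\ell(\theta r_k)\Bigr).
\]
The equality follows from Lemma \ref{lem:xi}, since by Brownian scaling $\Xi_k$
has the law of $\int_0^\infty e^{-s}b(s)^2\,ds$.

By \eqref{eq:approx} and Theorem \ref{thm:var},
$W=M_\infty/(\sigma\sqrt{v_0})+o_\p(1)$. On the other hand,
\[
a_k^2=\gamma_k^2(1-\lambda_k/2)/\CV\longrightarrow r_k^2/v_0
\]
for each $k$, because $\lambda_k\to0$ whenever $r_k>0$. As $a_k^2\le1/k$, dominated
convergence applies to the sum in \eqref{eq:ell}. Thus the two terms of
\eqref{eq:law} have the same limit.\qed

\section{Further questions}\label{sec:questions}

(1) Theorem \ref{thm:var} has an explicit error term, but we have not obtained one
in Theorem \ref{thm:law}. Is the Kolmogorov distance between $W$ and
$\sum_ka_k\xi_k$ always $O(\eps)$?

(2) When $\eps$ is bounded below, as on the cycle, we have shown that $|\CA_1|/N$
has nondegenerate subsequential limits. Which laws can arise?

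(3) Miller also asks about the evolution of the painted sets in time, and about
several walks with different speeds. Identity \eqref{eq:drift} has analogues in
these settings. Does the condition $\lambda_1^2Q\to\infty$ again characterize
normal fluctuations?

\end{document}
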